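\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[The Fermionic Projector and the Frequency Splitting]{Sharp Estimates Relating the Fermionic Projector to the Frequency Splitting in Space-Times of Finite Lifetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sig}{\mathscr{S}}
\newcommand{\scrM}{\mathscr{M}}
\newcommand{\scrN}{\mathscr{N}}
\newcommand{\Ord}{\mathscr{O}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Ec}{\mathcal{E}}
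\newcommand{\WKB}{{\mathrm{WKB}}}
\newcommand{\dg}{{\mathrm{d}}}
\newcommand{\od}{{\mathrm{o}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
Finster and Reintjes proved that in a closed Friedmann-Robertson-Walker universe the fermionic projector agrees with its WKB approximation up to an error of order $(mR_{\max})^{-1/5}$, for momenta bounded by a multiple of $mR_{\max}$. We remove the restriction on the momentum and obtain a bound which is optimal in both mass and momentum. Its worst case is $(mR_{\max})^{-1/2}$. We also treat space-times without symmetry. If space contracts in every direction towards the singularities and scale-invariant derivative bounds hold, then the negative spectral projections of the fermionic signature operator and of the Dirac Hamiltonian differ in operator norm by at most $C/(md)$, where $d$ is the time to the nearest singularity. This bound is again optimal. For arbitrary singularities and compact Cauchy surfaces, the projections agree as $m \to \infty$ at energies of order $m$. Kasner space-times show that the restriction on the energy is then necessary.
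\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In a time-dependent space-time, the sign of the frequency does not single out a subspace of solutions of the Dirac equation. For space-times of finite lifetime, Finster and Reintjes~\cite{FR1} found a covariant substitute. They represent the space-time inner product of two solutions by a bounded self-adjoint operator~$\Sig$, the fermionic signature operator, and define the fermionic projector by
\[ P = -\Pi\, k_m\:, \qquad \Pi = \chi_{(-\infty,0)}(\Sig)\:, \]
where $k_m$ is the causal fundamental solution. To interpret $P$ as the Dirac sea, one has to know that the range of $\Pi$ consists approximately of negative-frequency solutions when the geometry varies slowly on the Compton scale~$1/m$.

The result of~\cite{FR1} on this question concerns closed Friedmann-Robertson-Walker (FRW) universes. Let $R_{\max}$ be the maximal radius, $\mu = mR_{\max}$, and $\lambda$ an eigenvalue of the Dirac operator on~$S^3$. By~\cite[Theorem~5.2]{FR1}, the difference between $P$ and its WKB approximation is at most $c_K\, \mu^{-1/5}$ if $|\lambda| \leq K\mu$. Whether the approximation survives the limit $|\lambda| \to \infty$ is left open there. Later, Fewster and Lang~\cite{FL} computed $\Pi$ explicitly on ultrastatic slabs and showed that the associated state is generically not Hadamard. Other work treats surfaces~\cite{FM} and space-times of infinite lifetime, see for example~\cite{FR2, FMR, DFMR, FK}. We are not aware of an improvement of the above estimate, or of an analogue in inhomogeneous time-dependent space-times.

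In the present paper we prove the optimal form of the FRW estimate, and we show how far the comparison extends beyond FRW geometries.
\begin{itemize}
\item[(a)] For the scale functions considered in~\cite{FR1}, the error is at most
\[ C\, \min \Big( \frac{|\lambda|}{\mu},\: \frac{1}{|\lambda|},\: \frac{\mu}{\lambda^2} \Big) \;\leq\; C\, \mu^{-\frac12} \qquad \text{for all } \lambda\:. \]
If the scale function has a simple zero at the big bang, then the left side, with a smaller constant, is also a lower bound (Theorem~\ref{thmFRW}).
\item[(b)] Let $\Pi_t$ project on the solutions having negative energy at time~$t$. In a space-time with point-like singularities (Definition~\ref{defpoint}), with no symmetry assumed,
\[ \|\Pi - \Pi_t\| \leq \frac{C}{m\, d(t)} \]
in the operator norm on the whole solution space. Here $d(t)$ measures the time to the nearest singularity (Theorem~\ref{thmgen}). The right side is optimal (Corollary~\ref{coropt}).
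\item[(c)] For compact Cauchy surfaces and arbitrary singularities, $\Pi - \Pi_t$ tends to zero as $m \to \infty$ on states of energy at most~$Km$ (Theorem~\ref{thmall}). This is false without the energy bound: in a non-flat vacuum Kasner space-time, $\|\Pi - \Pi_t\| \geq 1/\sqrt{2}$ for every mass (Theorem~\ref{thmkasner}).
\end{itemize}

Let us explain why large momenta are difficult. On a state of energy~$E$, the part of $\Sig$ which preserves the sign of the frequency has size $m/E$, because a fast particle experiences little proper time. So $\Sig$ has no spectral gap at zero, and an error which is merely small in norm can change $\Pi$ completely. One must show that the frequency-mixing part of $\Sig$ is of size $1/E$. This includes the contribution from the vicinity of the singularities, where the evolution is not adiabatic. Our method is to prove the two weighted estimates
\beq \label{introest}
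\{J, \Sig\} \geq c\, m\, |H|^{-1} \qquad \text{and} \qquad \big\| \,|H|^{\frac12}\, [J, \Sig]\, |H|^{\frac12} \big\| \leq C\:,
\eeq
where $H$ is the Dirac Hamiltonian at a fixed time and $J = \sgn H$. Relative perturbation theory then gives the bound $C/m$.

Several ingredients are known. The decomposition of $\Sig$ into a diagonal and a frequency-mixing part was used in Minkowski space in~\cite{FMR}. The anti-commutator of $H$ with~$\gamma^0$ appears in the ultrastatic computation of~\cite{FL}. Our corrections of $J$ are the first terms of the standard adiabatic expansion~\cite{ASY, N}; for curved space-time see~\cite{Ho, GS}. Lemma~\ref{lemmapert} is a variant of the relative $\tan 2\Theta$ theorem~\cite{DK, GKMV}. In the FRW case we start from the comparison equation and the integration by parts of~\cite[Section~5.2]{FR1}.

Section~\ref{secprelim} fixes the setting. The general results are proved in Section~\ref{secgen}. Section~\ref{secFRW} treats closed FRW universes; the proof of~(a) given there is independent of Section~\ref{secgen}. Kasner singularities are discussed in Section~\ref{seckasner}.

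\section{Preliminaries} \label{secprelim}
Let $\scrM = (t_1,t_2) \times \scrN$ be a spin manifold of dimension $k \geq 2$, where $(t_1,t_2)$ is a bounded interval. We write the metric as
\beq \label{metric}
ds^2 = \beta^2\, (dt^2 - h_t)\:.
\eeq
Here $\beta$ is a smooth, positive and bounded function. The $h_t$ form a smooth family of complete Riemannian metrics which are uniformly equivalent on compact time intervals. Then $\scrM$ is globally hyperbolic and has finite lifetime in the sense of~\cite{FR1}. Conversely, a space-time of finite lifetime with compact Cauchy surfaces is brought to this form by following the normal flow of the foliation. We consider the Dirac equation of mass $m>0$ without external potential.

We use the standard Hamiltonian form of this equation (see~\cite{BGM, GS}). One multiplies the spinors by $\beta^{(k-1)/2}$, identifies them at different times by parallel transport along the $t$-lines of $dt^2 - h_t$, and multiplies by the square root of the volume density of~$h_t$. The solutions become curves in a fixed Hilbert space of square integrable spinor-valued half-densities, and they satisfy
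\beq \label{ham}
i \partial_t u = H_t u\:, \qquad H_t = D_t + m \Gamma_t\:, \qquad D_t = -i \sum_j \alpha_j \nabla_{e_j}\:, \qquad \Gamma_t = \beta \gamma\:.
\eeq
Here $\gamma$ is Clifford multiplication by the unit normal, $(e_j)$ is a parallel transported orthonormal frame of~$h_t$, and $\nabla$ is the connection induced by~$h_t$. The Hermitian matrices $\gamma$ and $\alpha_j$ are independent of~$t$, anti-commute pairwise and have square one. The operator $D_t$ is essentially self-adjoint on smooth compactly supported sections and satisfies the Lichnerowicz formula~\cite{LM}
\beq \label{lich}
\|D_t u\|^2 = \|\nabla u\|^2 + \tfrac14\, \la u, \scal_{h_t} u \ra\:.
\eeq
A dot denotes a time derivative. The frame evolves by $\dot e_j = -\frac12 h^{-1} \dot h\, e_j$. By the Codazzi equation, $\partial_t \nabla$ is multiplication by a universal linear expression in~$\nabla \dot h$ (cf.~\cite[Sections~3 and~4]{BGM}).

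Let $U^{t,s}$ be the unitary time evolution of~\eqref{ham}. It preserves smooth compactly supported sections. We fix $t_0 \in (t_1,t_2)$ and identify a solution with its value at~$t_0$. The formula for the signature operator in~\cite[Section~3.4]{FR1} then reads
\beq \label{Sdef}
\Sig = \frac{1}{2\pi} \int_{t_1}^{t_2} U^{t_0,t}\, \Gamma_t\, U^{t,t_0}\, dt\:.
\eeq
The projections which we want to compare are
\[ \Pi = \chi_{(-\infty,0)}(\Sig) \qquad \text{and} \qquad \Pi_t = U^{t_0,t}\, \chi_{(-\infty,0)}(H_t)\, U^{t,t_0}\:. \]

For a family $X(t)$ of bounded operators, we define the Heisenberg derivative $\delta X$ by the requirement that, in the strong sense,
\beq \label{heis}
X(s) = U^{s,t} X(t)\, U^{t,s} + \int_t^s U^{s,t'}\, (\delta X)(t')\, U^{t',s}\, dt'\:.
\eeq
It obeys the Leibniz rule. If $X$ is $C^1$ and $[H,X]$ is bounded and strongly continuous, then $\delta X = \dot X + \Lc X$ with $\Lc X := i[H,X]$.

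By \emph{interpolation} we mean the following consequence of the three lines theorem: if $A, B$ are positive operators with bounded inverses and $X$ is bounded, then $\log \|A^a X B^b\|$ is convex in~$(a,b)$. The letters $C$ and $c$ denote positive constants which may depend on the geometry and on~$t_0$, but not on the mass, the momentum or the other times. We write $x \asymp y$ if $cy \leq x \leq Cy$.

\section{The Frequency Splitting in Space-Times without Symmetry} \label{secgen}
To treat singular and regular ends together, we suppose that $(t_1,t_2) \subset (0,T)$ and set $d(t) = \min(t, T-t)$. Singularities will be allowed at the times $0$ and~$T$.

\begin{Def} \label{defpoint}
The space-time~\eqref{metric} has at most {\bf point-like singularities} if the following conditions hold, where norms, covariant derivatives and curvature refer to~$h_t$.
\begin{itemize}
\item[(i)] $\beta \asymp 1$, and $b(t) := \sup_\scrN |\nabla \beta(t,\cdot)|$ is integrable on $(t_1,t_2)$.
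\item[(ii)] $|\Ric| \leq C d^{-2}$, and $|\nabla^i \partial_t^j h| + |\nabla^i \partial_t^j \beta| \leq C d^{-i-j}$ for $i \leq 2$ and $j \leq 4$.
\item[(iii)] There are $p, \varepsilon>0$ such that
\[ \dot h \geq \frac{2p}{d}\, h \quad \text{if } t<\varepsilon\:, \qquad \dot h \leq -\frac{2p}{d}\, h \quad \text{if } t>T-\varepsilon\:. \]
\end{itemize}
\end{Def}

\begin{Thm} \label{thmgen}
If space-time has at most point-like singularities, then there is a constant $C$ such that for all $m>0$ and $t \in (t_1,t_2)$,
\beq \label{genest}
\|\Pi - \Pi_t\| \leq \frac{C}{m\, d(t)}\:.
\eeq
Moreover, $\Sig$ is injective for all sufficiently large~$m$.
\end{Thm}

\begin{Thm} \label{thmall}
In every space-time~\eqref{metric} with $\scrN$ compact, and for all $t_0 \in (t_1,t_2)$ and $K>0$,
\[ \lim_{m \to \infty} \big\| (\Pi - \Pi_{t_0})\, \chi_{[-Km, Km]}(H_{t_0}) \big\| = 0\:. \]
\end{Thm}

Before giving the proofs, we comment on these statements. Condition~(ii) says that the geometry varies no faster than on the scale~$d$. Condition~(iii) says that every spatial direction shrinks towards a singularity, at a rate which may depend on the point and on the direction. If $t_1>0$ or $t_2<T$, then (iii) is void at that end. In particular, Theorem~\ref{thmgen} applies whenever $\scrN$ is compact and the metric extends smoothly and non-degenerately to $[t_1,t_2] \times \scrN$ in the form~\eqref{metric}. Singular examples are given in Sections~\ref{secFRW} and~\ref{seckasner}. For the fermionic projector, \eqref{genest} means that $P\phi$ differs from the negative-frequency solution $-\Pi_t k_m \phi$ by at most $C \|k_m \phi\|/(md)$, for every test function~$\phi$.

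In Sections~\ref{secenergy}--\ref{secsig} we assume (i)--(iii). The substitution $(t,D,\Gamma) \to (T-t,-D,-\Gamma)$ exchanges the two ends and reverses the signs of both $H$ and~$\Sig$. It leaves the expressions in~\eqref{introest} unchanged. We therefore work on $(t_1,t_0]$. There $d \asymp t$ and
\beq \label{expand}
\dot h \geq \Big( \frac{2p}{t} - C \Big)\, h\:,
\eeq
and we may assume that $p<1$.

\subsection{Energy Estimates up to the Singularity} \label{secenergy}
We set
\[ \kappa(t) = m + \frac1t\:, \qquad \Lambda_t = \big( H_t^2 + \kappa(t)^2 \big)^{\frac12}\:, \]
and denote the $j$-th time derivative by a superscript~$(j)$.

\begin{Lemma} \label{lemmaH}
For $t \in (t_1,t_0]$ and $0 \leq j \leq 4$,
\begin{gather}
\|\Lambda u\| \asymp \|Du\| + \kappa \|u\| \asymp \|\nabla u\| + \kappa \|u\|\:, \label{equiv} \\
\|H^{(j)} \Lambda^{-1}\| + \|\Lambda\, \Gamma^{(j)} \Lambda^{-1}\| \leq C t^{-j}\:, \qquad \|\{D,\Gamma\}\| \leq b \leq \frac{C}{t}\:. \label{Hder}
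\end{gather}
\end{Lemma}
\begin{proof}
The relations~\eqref{equiv} follow from $\|m\Gamma\| \leq C\kappa$, from~\eqref{lich} and from $|\scal| \leq Ct^{-2}$. In particular, the domain of $H_t$ is the first Sobolev space, which by~(ii) does not depend on~$t$.

Differentiating the formula for $D_t$ in~\eqref{ham} gives $D^{(j)} = a_j \cdot \nabla + a'_j$. The coefficients are sums of contractions of tensors $\partial_t^l h$ and $\nabla \partial_t^l h$ with Dirac matrices. Every term carries $j$ time derivatives in total. There is no spatial derivative in $a_j$ and exactly one in~$a'_j$. Hence $|a_j| \leq Ct^{-j}$ and $|a'_j| \leq Ct^{-j-1}$. Next, $\|\Gamma^{(j)}\| \leq Ct^{-j}$, and $\{D,\Gamma^{(j)}\} = [D, \partial_t^j \beta]\, \gamma$ is a multiplication operator of norm $\sup |\nabla \partial_t^j \beta| \leq Ct^{-j-1}$. Combining these bounds with~\eqref{equiv} gives~\eqref{Hder}.
\end{proof}

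The next lemma expresses the cosmological redshift. It is the only place where~(iii) and the integrability of $b$ are used directly.

\begin{Lemma} \label{lemmaenergy}
For $t_1 < t \leq s \leq t_0$,
\beq \label{redshift}
\|\Lambda_s U^{s,t} \Lambda_t^{-1}\| \leq C \bigg( \Big( \frac ts \Big)^p + \frac{m}{\kappa(t)} \bigg) \leq C\:.
\eeq
If $s$ and $t$ lie in a compact interval $I \subset (t_1,t_0]$, in either order, then the left side is bounded by a constant which depends only on $I$ and the geometry of $I \times \scrN$.
\end{Lemma}
\begin{proof}
Let $u \neq 0$ be a smooth solution with spatially compact support, and put $y^2 = \|Du\|^2 + t^{-2}\|u\|^2$. The norm $\|u\|$ is constant. We first differentiate~\eqref{lich} with the spinor held fixed:
\[ 2 \re \la Du, \dot D u \ra = -\sum_{j,l} \re \la \nabla_{e_j} u,\, \dot h(e_j,e_l) \nabla_{e_l} u \ra + 2 \re \la \nabla u, (\partial_t \nabla) u \ra + \tfrac14 \la u, (\partial_t \scal)\, u \ra\:. \]
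The function $\partial_t \scal$ is a linear combination of contractions of $\nabla^2 \dot h$ and $\Ric \otimes\, \dot h$, so it is bounded by~$Ct^{-3}$. We also have $|\partial_t \nabla| \leq Ct^{-2}$ and $\big|\, \|\nabla u\|^2 - y^2 \big| \leq Ct^{-2}\|u\|^2$. With~\eqref{expand} this gives
\[ 2 \re \la Du, \dot D u \ra \leq \Big( -\frac{2p}{t} + C \Big)\, y^2 + C t^{-2}\, y\, \|u\|\:. \]
Since $D$ and $\Gamma$ are symmetric, the time dependence of $u$ contributes
\[ 2 \re \la Du, -iDHu \ra = 2m \re \la Du, -i \{D,\Gamma\} u \ra \leq 2mb\, y\, \|u\|\:. \]
Therefore $\dot y \leq (-p/t + C)\, y + (Ct^{-2} + mb)\|u\|$. We multiply by $t^p e^{-Ct}$ and integrate. As $p<1$ and $b$ is integrable,
\[ y(s) \leq C \Big( \frac ts \Big)^p \big( y(t) + t^{-1} \|u\| \big) + Cm \|u\|\:. \]
Now~\eqref{redshift} follows from~\eqref{equiv}, from $\|u\| \leq \kappa(t)^{-1} \|\Lambda_t u(t)\|$, and by density. On a compact interval the same computation gives $|\dot y| \leq C_I (y + m\|u\|)$, which proves the last claim.
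\end{proof}

We now introduce the part of the signature operator accumulated up to the time~$s$,
\[ S(s) = \int_{t_1}^s U^{s,t}\, \Gamma_t\, U^{t,s}\, dt\:, \qquad \text{so that} \qquad \delta S = \Gamma\:. \]

\begin{Lemma} \label{lemmaS}
For $s \in (t_1,t_0]$ we have $\|S(s) \Lambda_s\| \leq C \big( 1 + m(s-t_1) \big)$.
\end{Lemma}
\begin{proof}
Let $G = (H - i\kappa)^{-1}$ and $Z = \frac i2 \Gamma G$. From $[H,\Gamma] = \{H,\Gamma\} - 2\Gamma H$ and $HG = 1 + i\kappa G$ we get
\[ \Gamma = \delta Z + F \qquad \text{with} \qquad F = \big( \tfrac12 \{H,\Gamma\} - i\kappa \Gamma \big)\, G - \dot Z\:. \]
Here $\{H,\Gamma\} = 2m\beta^2 + \{D,\Gamma\}$ and $\dot G = -G (\dot H - i \dot\kappa) G$. Since $G\Lambda$ is unitary, Lemma~\ref{lemmaH} yields $\|Z \Lambda\| \leq C$ and $\|F\Lambda\| \leq C\kappa$. For any bounded $X$,
\[ \|U^{s,t} X U^{t,s} \Lambda_s\| \leq \|X \Lambda_t\|\; \|\Lambda_s U^{s,t} \Lambda_t^{-1}\|\:. \]
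We integrate $\delta Z$ by~\eqref{heis}, let the lower limit tend to~$t_1$, and apply~\eqref{redshift}. This gives
\[ \|S(s) \Lambda_s\| \leq C + C \int_{t_1}^s \Big( \kappa(t) \Big( \frac ts \Big)^p + m \Big)\, dt \leq C \big( 1 + m(s-t_1) \big)\:. \qedhere \]
\end{proof}

\subsection{The Adiabatic Expansion in Weighted Norms} \label{secadiabatic}
By~\eqref{Hder} we can fix $\ell \geq 1$ such that $mt \geq \ell$ implies $b(t) \leq \frac m2 \inf_\scrM \beta^2$. Throughout this subsection we assume that $t \in (t_1,t_0]$ and $mt \geq \ell$. The identity $H^2 = D^2 + m^2\beta^2 + m\{D,\Gamma\}$ then shows that $\|Hu\| \asymp \|Du\| + m\|u\|$. Hence $J := \sgn H$ is a unitary involution, and $E := |H|$ satisfies
\beq \label{ELambda}
E \geq cm\:, \qquad \|Eu\| \asymp \|\Lambda u\|\:.
\eeq
We split bounded operators into a diagonal part $X^\dg = \frac12 (X + JXJ)$ and an off-diagonal part $X^\od = \frac12 (X - JXJ)$.

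\begin{Lemma} \label{lemmapos}
With $c_0(t) = \inf_\scrN \beta(t,\cdot)^2$, we have $\{J,\Gamma\} \geq c_0(t)\, m\, E^{-1}$.
\end{Lemma}
\begin{proof}
Put $B = \{J,\Gamma\} = 2J\Gamma^\dg$. Then $\{E,B\} = 2\{H,\Gamma\}^\dg \geq 2c_0 m$, because $\{H,\Gamma\} \geq 2m\beta^2 - b$. Consequently
\[ \la u, Bu \ra = \int_0^\infty \big\la e^{-sE}u, \{E,B\}\, e^{-sE}u \big\ra\, ds \geq c_0 m\, \la u, E^{-1}u \ra\:. \qedhere \]
\end{proof}

We measure operators in the two time-dependent norms
\[ |X|_0 = \max_\pm \big\| E^{\pm\frac12} X E^{\mp\frac12} \big\|\:, \qquad |X|_{-1} = \big\| E^{\frac12} X E^{\frac12} \big\|\:. \]
By interpolation and~\eqref{ELambda}, for $a \in \{0,-1\}$,
\beq \label{rules}
\|X\| \leq |X|_0 \leq \frac Cm\, |X|_{-1}\:, \qquad |XY|_a,\; |YX|_a \leq |X|_0\, |Y|_a\:.
\eeq
Interpolation also turns Lemmas~\ref{lemmaenergy} and~\ref{lemmaS} into
\begin{align}
|U^{s,t} X U^{t,s}|_{-1} &\leq C\, |X|_{-1} \qquad \text{for } t \leq s \leq t_0\:, \label{transport} \\
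|S(t)|_{-1} &\leq C \big( 1 + m(t-t_1) \big) \leq C\, mt\:. \label{Sbound}
\end{align}
In~\eqref{transport}, the norms on the left and on the right are taken at the times $s$ and~$t$, respectively.

We write $X = \Ord_a(w)$ if $|X^{(j)}|_a \leq C w\, t^{-j}$ for $j=0,1,\ldots$, up to the order at which the third time derivatives of $H$ and $\Gamma$ enter. No higher derivatives will occur below. By~\eqref{rules}, $\Ord_0(w)\, \Ord_a(w')$ and $\Ord_a(w')\, \Ord_0(w)$ are $\Ord_a(ww')$, and $\Ord_{-1}(w)$ is $\Ord_0(w/m)$.

\begin{Lemma} \label{lemmaT}
We have $\Gamma = \Ord_0(1)$ and $J = \Ord_0(1)$. For bounded $X$, the operator
\[ \Tc X := \frac{iJ}{2\pi} \int_\R G_\eta\, X\, G_\eta\, d\eta\:, \qquad G_\eta = (H - i\eta)^{-1}\:, \]
is off-diagonal and satisfies $\Lc \Tc X = X^\od$. If $X = \Ord_0(w)$, then $\Tc X = \Ord_{-1}(w)$.
\end{Lemma}
\begin{proof}
The claim for $\Gamma$ follows from~\eqref{Hder} by interpolation. The spectral theorem gives
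\beq \label{spectral}
J = \frac1\pi\, \mathrm{p.v.} \int_\R G_\eta\, d\eta \quad \text{(strongly)}\:, \qquad \int_\R \|E^{\frac12} G_\eta u\|^2\, d\eta = \pi \|u\|^2\:.
\eeq
Each diagonal block of $G_\eta X G_\eta$ is holomorphic in the upper or the lower $\eta$-half-plane and decays quadratically there. Its integral therefore vanishes, so $\Tc X$ is off-diagonal. Integrating $[H, G_\eta X G_\eta] = XG_\eta - G_\eta X$ gives $\Lc \Tc X = -\frac12 J [X,J] = X^\od$.

By the second formula in~\eqref{spectral} and the Cauchy-Schwarz inequality,
\beq \label{square}
\Big\| \int_\R E^{\frac12} G_\eta\, B_\eta\, G_\eta E^{\frac12}\, d\eta \Big\| \leq \pi \sup_\eta \|B_\eta\|
\eeq
for every bounded measurable family~$B_\eta$, the integral being understood weakly. By~\eqref{Hder} and~\eqref{ELambda}, the operators $H^{(j)} G_\eta$, $G_\eta H^{(j)}$ and $H^{(j)} E^{-1}$ have norm at most~$Ct^{-j}$, uniformly in~$\eta$. The $j$-th time derivative of $G_\eta X G_\eta$ is a linear combination of terms
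\[ G_\eta\, (H^{(j_1)} G_\eta) \cdots (H^{(j_r)} G_\eta)\; X^{(j_0)}\; (G_\eta H^{(j_{r+1})}) \cdots (G_\eta H^{(j_n)})\, G_\eta\:, \qquad j_0 + \cdots + j_n = j\:. \]
Hence~\eqref{square} shows that $\int G_\eta X G_\eta\, d\eta = \Ord_{-1}(w)$. Likewise, for $j \geq 1$ the operator $E^{1/2} J^{(j)} E^{-1/2}$ is a linear combination of integrals
\[ \int_\R E^{\frac12} G_\eta\, (H^{(j_1)} G_\eta) \cdots (H^{(j_{n-1})} G_\eta)\, (H^{(j_n)} E^{-1})\, G_\eta E^{\frac12}\, d\eta\:, \qquad j_1 + \cdots + j_n = j\:. \]
Differentiation under the integral is justified here on vectors in the domain of~$H$, on which the time derivatives of $G_\eta$ are $O(\eta^{-2})$, locally uniformly in~$t$. By~\eqref{square} and by taking adjoints, $|J^{(j)}|_0 \leq Ct^{-j}$ for $j \leq 4$. In particular, $J$ is $C^3$ in norm and $J = \Ord_0(1)$. The product rule now gives $\Tc X = \Ord_{-1}(w)$.
\end{proof}

The following lemma corrects $J$ to an almost conserved operator and writes its commutator with $\Gamma$ as a total derivative, up to a small remainder. We go to second order, because the first order would lose a factor $\log m$ in~\eqref{genest}.

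\begin{Lemma} \label{lemmaexp}
There are operators
\[ Y_1 = \Ord_{-1}\Big( \frac1t \Big), \quad Y_2 = \Ord_{-1}\Big( \frac{1}{mt^2} \Big), \quad Z_1 = \Ord_{-1}(1), \quad Z_2 = \Ord_{-1}\Big( \frac{1}{mt} \Big), \]
each with at least one controlled derivative, such that
\begin{gather}
\delta(J+Y_1) = \dot Y_1\:, \qquad \delta(J + Y_1 + Y_2) = \dot Y_2\:, \label{Yeq} \\
[J + Y_1, \Gamma] = \delta(Z_1 + Z_2) - \dot Z_2\:. \label{Zeq}
\end{gather}
\end{Lemma}
\begin{proof}
We define
\begin{align*}
Y_1 &= -\Tc \dot J\:, & Y_2 &= -\Tc \dot Y_1 - \tfrac12 J Y_1^2\:, \\
Z_1 &= \Tc [J,\Gamma]\:, & Z_2 &= \Tc Q - \tfrac12 J \{Y_1, Z_1\}\:, \qquad \text{where } Q = [Y_1,\Gamma] - \dot Z_1\:.
\end{align*}
The bounds follow from Lemma~\ref{lemmaT} and~\eqref{rules}. Since $\dot J$ and $[J,\Gamma]$ are off-diagonal,
\[ \Lc Y_1 = -\dot J \qquad \text{and} \qquad \Lc Z_1 = [J,\Gamma] = 2J\Gamma^\od\:. \]
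As $\Lc J=0$, this gives the first identity in~\eqref{Yeq}.

If $X$ is an off-diagonal family, then differentiating $\{J,X\}=0$ yields
\beq \label{diagpart}
(\dot X)^\dg = -\tfrac12 J \{\dot J, X\} = \tfrac12 J \{\Lc Y_1, X\}\:.
\eeq
For $X=Y_1$ the right side equals $\Lc(\frac12 J Y_1^2)$. Hence $\Lc Y_2 = -\dot Y_1$, which is the second identity in~\eqref{Yeq}. Next, since $Y_1$ anti-commutes with~$J$,
\[ [Y_1,\Gamma]^\dg = [Y_1, \Gamma^\od] = -\tfrac12 J \{Y_1, \Lc Z_1\}\:. \]
Together with~\eqref{diagpart} for $X=Z_1$, this gives $Q^\dg = -\Lc(\frac12 J\{Y_1,Z_1\})$. Thus $\Lc Z_2 = Q$, and
\[ [J+Y_1,\Gamma] = \delta Z_1 + Q = \delta(Z_1+Z_2) - \dot Z_2\:. \qedhere \]
\end{proof}

\subsection{Estimates of the Signature Operator} \label{secsig}
\begin{Prp} \label{prpmain}
For all sufficiently large~$m$, the operators $J$ and $E$ at time $t_0$ satisfy
\[ \big| [J,\Sig] \big|_{-1} \leq C \qquad \text{and} \qquad \{J,\Sig\} \geq c\, m\, E^{-1}\:. \]
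The constant $c$ can be chosen to depend only on the geometry of $I \times \scrN$, for any fixed compact interval $I$ containing $t_0$ in its interior.
\end{Prp}
\begin{proof}
The operator $2\pi\Sig$ is the sum of $S(t_0)$ and its time-reversed counterpart, so it suffices to prove both estimates for~$S(t_0)$. Set $t_* = t_1 + \ell/m$. For large $m$ we have $t_*<t_0$, and Section~\ref{secadiabatic} applies on $[t_*,t_0]$. By~\eqref{Sbound}, \eqref{rules} and Lemma~\ref{lemmaexp},
\beq \label{boundary}
|S(t_*)|_{-1} \leq C\:, \qquad |Y_j S|_{-1} + |S\, Y_j|_{-1} + |Z_j|_{-1} \leq C \quad \text{on } [t_*,t_0], \quad j=1,2\:.
\eeq

For the commutator, consider $\Xi = [J+Y_1+Y_2, S] - Z_1 - Z_2$. From $\delta S = \Gamma$, \eqref{Yeq} and~\eqref{Zeq},
\[ \delta \Xi = [\dot Y_2, S] + [Y_2, \Gamma] - \dot Z_2\:, \qquad |\delta \Xi|_{-1} \leq \frac Cm \cdot \frac{1}{mt^3} \cdot mt + \frac{C}{mt^2} \leq \frac{C}{mt^2}\:. \]
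Using~\eqref{heis}, \eqref{transport} and~\eqref{boundary}, we obtain
\[ |\Xi(t_0)|_{-1} \leq C\, |\Xi(t_*)|_{-1} + \frac{C}{mt_*} \leq C\:. \]
Applying~\eqref{boundary} at the time $t_0$ gives $|[J,S(t_0)]|_{-1} \leq C$.

For the anti-commutator we use
\[ \delta \{J+Y_1, S\} = \{J,\Gamma\} + \{Y_1,\Gamma\} + \{\dot Y_1, S\}\:. \]
The last two terms have $|\cdot|_{-1}$-norm at most $C/t$. Integrating as before, we get
\[ \{J, S(t_0)\} \geq \int_{t_*}^{t_0} U^{t_0,t}\, \{J,\Gamma\}\, U^{t,t_0}\, dt - C\, (1 + \log m)\, E_{t_0}^{-1}\:. \]
By Lemma~\ref{lemmapos} the integrand is non-negative, so we may restrict the integral to~$I$. There, the last statement of Lemma~\ref{lemmaenergy} and interpolation give $U^{t_0,t} E_t^{-1} U^{t,t_0} \geq c E_{t_0}^{-1}$. Hence the integral is at least $c\, m E_{t_0}^{-1}$, with a constant determined by $I \times \scrN$. For large $m$ this term absorbs the logarithm.
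\end{proof}

\subsection{An Estimate of $\Pi - \Pi_t$}
\begin{Lemma} \label{lemmapert}
Let $A$ and $F$ be bounded and self-adjoint, and suppose that for some $\epsilon<1$,
\[ |\la u, Fv \ra| \leq \epsilon\, \big\| |A|^{\frac12} u \big\|\, \big\| |A|^{\frac12} v \big\| \qquad \text{for all } u, v\:. \]
Then $\|\sgn(A+F) - \sgn A\| \leq \epsilon/(1-\epsilon)$, where $\sgn 0 := 0$.
\end{Lemma}
\begin{proof}
We can write $F = |A|^{1/2} L |A|^{1/2}$ with $\|L\| \leq \epsilon$. For real $\eta \neq 0$ put $G = (A - i\eta)^{-1}$. Then $\| |A| G \| \leq 1$, and multiplying by $A+F-i\eta$ verifies that
\[ (A + F - i\eta)^{-1} - G = -G |A|^{\frac12}\; L \big( 1 + |A| G L \big)^{-1}\; |A|^{\frac12} G\:. \]
The middle factor has norm at most $\epsilon/(1-\epsilon)$. We integrate over $1/n<|\eta|<n$ and let $n \to \infty$. The left side tends strongly to $\pi(\sgn(A+F) - \sgn A)$. The right side is bounded by $\pi\epsilon/(1-\epsilon)$, as in~\eqref{square}.
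\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmgen}]
Since $\|\Pi - \Pi_t\| \leq 1$, we may assume that $m$ is large. Put $A = \Sig^\dg$ and $F = \Sig^\od$, both at time~$t_0$. By Proposition~\ref{prpmain},
\beq \label{AF}
JA = \tfrac12 \{J,\Sig\} \geq c\, m E^{-1} \qquad \text{and} \qquad |F|_{-1} \leq C\:.
\eeq
The first inequality gives $\re \la Ju, \Sig u \ra > 0$ for $u \neq 0$, so $\Sig$ is injective and $\Pi = \frac12(1 - \sgn \Sig)$. It also shows that $\sgn A = J$ and $|A| = JA$. Thus Lemma~\ref{lemmapert} applies with $\epsilon = C/m$, and $\|\Pi - \Pi_{t_0}\| \leq C/m$.

It remains to change the time, and by symmetry we may take $t<t_0$. If $mt<\ell$, then \eqref{genest} is trivial. Otherwise the first identity in~\eqref{Yeq}, together with~\eqref{rules}, gives
\[ 2\, \|\Pi_t - \Pi_{t_0}\| \leq \|Y_1(t)\| + \|Y_1(t_0)\| + \int_t^{t_0} \|\dot Y_1\| \leq \frac{C}{mt}\:. \qedhere \]
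\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmall}]
For small $\varepsilon>0$, the slab $(t_1+\varepsilon, t_2-\varepsilon) \times \scrN$ satisfies Definition~\ref{defpoint}, with two regular ends. Let $A$ be the diagonal part of its signature operator. By~\eqref{Sdef} and~\eqref{AF}, for all $m$ beyond a threshold depending on~$\varepsilon$,
\[ \|\Sig - A\| \leq C\varepsilon + \frac{C_\varepsilon}{m}\:, \qquad \sgn A = J\:, \qquad |A| \geq c\, m E^{-1}\:. \]
Here $C$ and $c$ are independent of~$\varepsilon$, by the boundedness of $\beta$ and the last statement of Proposition~\ref{prpmain}.

Let $u$ be a unit vector in the range of $\chi_{[-Km,Km]}(H_{t_0})$, and let $\eta>0$. We split $u = u_- + u_0 + u_+$ according to the spectral subspaces of $A$ for $(-\infty,-\eta]$, $(-\eta,\eta)$ and $[\eta,\infty)$. Then
\[ \|u_0\|^2 = \la u_0, u \ra \leq \|E^{-\frac12} u_0\|\, \|E^{\frac12} u\| \leq \sqrt{K\eta/c}\; \|u_0\|\:. \]
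Moreover, $\Pi u_+ = -\int_0^\infty \Pi\, e^{s\Sig} (\Sig - A)\, e^{-sA} u_+\, ds$, so that $\|\Pi u_+\| \leq \|\Sig - A\|/\eta$. Reversing the signs in the exponentials gives the same bound for $(1-\Pi)u_-$. Since $\Pi_{t_0} u_+ = 0$ and $\Pi_{t_0} u_- = u_-$, we conclude that
\[ \|(\Pi - \Pi_{t_0}) u\| \leq \frac2\eta \Big( C\varepsilon + \frac{C_\varepsilon}{m} \Big) + \sqrt{K\eta/c}\:. \]
Now let $m \to \infty$, then $\varepsilon \to 0$, and finally $\eta \to 0$.
\end{proof}

\section{The WKB Error in a Closed Friedmann-Robertson-Walker Universe} \label{secFRW}
We turn to the setting of~\cite[Section~5]{FR1}. The metric on $(0,\pi) \times S^3$ is
\[ ds^2 = R_{\max}^2\, g(\tau)^2\, \big( d\tau^2 - d\Omega_{S^3}^2 \big)\:. \]
The function $g \in C^2([0,\pi])$ is piecewise monotone, vanishes at the two end points, is positive in between and has maximum one. We set $\mu = mR_{\max}$ and fix $\tau_0 \in (0,\pi)$. In this section, constants depend only on $g$ and~$\tau_0$.

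After separation of variables~\cite{FR0}, the time evolution $U(\tau)$ from $\tau_0$ to $\tau$ solves
\[ i \dot U = (\mu g\, \sigma_3 - \lambda \sigma_1)\, U\:, \qquad U(\tau_0)=1\:, \qquad \lambda \in \{\pm\tfrac32, \pm\tfrac52, \ldots\}\:. \]
Here $\sigma_j$ are the Pauli matrices, and a dot now denotes~$\partial_\tau$. Let $V(\tau) \in \mathrm{SO}(2)$ be a continuous family which conjugates the coefficient matrix to $f\sigma_3$, where $f = \sqrt{\lambda^2 + \mu^2 g^2}$. The WKB evolution is
\[ U_\WKB(\tau) = V(\tau)^{-1}\, e^{-i\varphi \sigma_3/2}\, V(\tau_0)\:, \qquad \varphi(\tau) = 2\int_{\tau_0}^\tau f\:. \]
On the mode~$\lambda$,
\[ \Sig = \frac{R_{\max}}{2\pi} \int_0^\pi U^* \sigma_3\, U\, g\, d\tau\:, \qquad P\phi = -\frac{R_{\max}}{2\pi}\; \Pi \int_0^\pi U^* \sigma_3\, \phi\; g\, d\tau\:. \]
Replacing $U$ by $U_\WKB$ throughout defines $\Sig_\WKB$, $\Pi_\WKB$ and~$P_\WKB$. We denote by $\Err(\mu,\lambda)$ the smallest number such that
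\beq \label{errdef}
\|(P - P_\WKB)\phi\| \leq \Err(\mu,\lambda)\; R_{\max} \int_0^\pi \|\phi(\tau)\|\, d\tau \qquad \text{for all } \phi \in C_0^\infty((0,\pi), \mathbb{C}^2)\:.
\eeq
In this notation, \cite[Theorem~5.2]{FR1} states that $\Err \leq c_K\, \mu^{-1/5}$ if $\mu>1$ and $|\lambda| \leq K\mu$.

\begin{Thm} \label{thmFRW}
For all $\mu \geq 1$ and all~$\lambda$,
\[ \Err(\mu,\lambda) \leq C\, \Ec\:, \qquad \text{where} \qquad \Ec := \min \Big( \frac{|\lambda|}{\mu},\: \frac{1}{|\lambda|},\: \frac{\mu}{\lambda^2} \Big) \leq \mu^{-\frac12}\:. \]
If $\dot g(0) \neq 0$, then also $\Err(\mu,\lambda) \geq c\, \Ec$ for all $\mu \geq 1$ and all~$\lambda$. In that case $\sup_\lambda \Err(\mu,\lambda) \asymp \mu^{-1/2}$.
\end{Thm}

\begin{Thm} \label{thminterior}
For all $\mu \geq 1$ and all $\lambda$ we have $\|\Pi_\WKB - \Pi_{\tau_0}\| \leq C/\mu$. Suppose in addition that $g \in C^\infty([0,\pi])$ vanishes to finite order at both end points. Then for test functions supported in a fixed compact interval $I \subset (0,\pi)$, the inequality~\eqref{errdef} holds with $\Err$ replaced by~$C_I/\mu$.
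\end{Thm}

Theorem~\ref{thmFRW} answers the question about large momenta raised in~\cite{FR1}: for fixed~$\mu$, the error tends to zero as $|\lambda| \to \infty$. The lower bound applies for example to the radiation universe $g = \sin\tau$. There the worst momenta are $|\lambda| \asymp \sqrt\mu$, so the exponent $1/2$ cannot be improved even in the range $|\lambda| \leq K\mu$. The first part of Theorem~\ref{thminterior} replaces the error $\sqrt{\lambda^2+\mu^2}/\mu^2$ of~\cite[Theorem~5.1]{FR1} by one which is uniform in~$\lambda$.

\subsection{Estimates of the Time Evolution}
Conjugating by~$\sigma_3$, we may assume that $\lambda>0$. With $\theta = \arctan(\mu g/\lambda)$ we have $\dot\theta = \lambda\mu\dot g/f^2$ and, up to an irrelevant sign, $V = \exp(\frac i2 (\theta - \frac\pi2) \sigma_2)$. We conjugate all matrices acting at time $\tau_0$ by~$V(\tau_0)$, so that $\Pi_{\tau_0} = \mathrm{diag}(0,1)$. Following~\cite{FR1}, we consider $W = U_\WKB^* U \in \mathrm{SU}(2)$. It satisfies
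\beq \label{Weq}
\dot W = XW\:, \qquad W(\tau_0)=1\:, \qquad X = \frac{\dot\theta}{2} \begin{pmatrix} 0 & e^{i\varphi} \\ -e^{-i\varphi} & 0 \end{pmatrix}.
\eeq
Dropping the positive factor $R_{\max}/2\pi$, which does not affect the projections, we have
\beq \label{SB}
\Sig_\WKB = \int_0^\pi B\:, \qquad \Sig = \int_0^\pi W^* B\, W\:, \qquad B = g \begin{pmatrix} \sin\theta & e^{i\varphi}\cos\theta \\ e^{-i\varphi}\cos\theta & -\sin\theta \end{pmatrix}.
\eeq
The best constant in~\eqref{errdef} is the supremum of the norm of the integral kernel. Thus
\beq \label{errformula}
\Err(\mu,\lambda) = \frac{1}{2\pi}\, \sup_\tau\; g(\tau)\, \big\| W(\tau)\, \Pi - \Pi_\WKB \big\|\:.
\eeq

\begin{Lemma} \label{lemmaW}
For all $\tau \in (0,\pi)$,
\[ \|W(\tau) - 1\| \leq C \min \Big( \frac{\lambda}{f(\tau)},\: \frac{\mu}{f(\tau)^2} \Big) \qquad \text{and} \qquad g(\tau)\, \|W(\tau)-1\| \leq C\, \Ec\:. \]
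\end{Lemma}
\begin{proof}
Let $I$ be the interval between $\tau$ and~$\tau_0$. As $g$ is monotone near the end points and positive elsewhere, $g \geq c\, g(\tau)$ and $f \geq c f(\tau)$ on~$I$. Substituting $x = \mu g$ on each of the finitely many intervals of monotonicity, we find for $n=2,3$ that
\beq \label{subst}
\int_I \frac{\mu |\dot g|}{f^n} \leq C \int_{c\mu g(\tau)}^\infty \frac{dx}{(\lambda + x)^n} \leq \frac{C}{f(\tau)^{n-1}}\:.
\eeq
The case $n=2$ gives $\|W(\tau)-1\| \leq \frac12 \int_I |\dot\theta| \leq C\lambda/f(\tau)$.

For the second bound we write $X = q \dot M$ with
\[ q = \frac{\lambda\mu\dot g}{4f^3}\:, \qquad M = -i \begin{pmatrix} 0 & e^{i\varphi} \\ e^{-i\varphi} & 0 \end{pmatrix}. \]
Integrating~\eqref{Weq} by parts, and using that $M$ and $W$ are unitary, we obtain
\[ \|W(\tau)-1\| \leq |q(\tau)| + |q(\tau_0)| + \int_I \big( |\dot q| + |q \dot\theta| \big)\:. \]
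Since $\lambda \leq f$ and $\mu g \leq f$, and since $\dot g$ and $\ddot g$ are bounded,
\[ |q| \leq \frac{C\mu}{f^2}\:, \qquad |\dot q| + |q\dot\theta| \leq \frac{C\mu}{f^2} + \frac{C\mu^2 |\dot g|}{f^3}\:. \]
Now~\eqref{subst} with $n=3$ gives $\|W(\tau)-1\| \leq C\mu/f(\tau)^2$. The last claim follows from $g\lambda/f \leq \lambda/\mu$ and $g\mu/f^2 \leq \min(1/\lambda, \mu/\lambda^2)$.
\end{proof}

\subsection{Estimates of the Spectral Projections}
\begin{Lemma} \label{lemmaproj}
We have $\|\Pi_\WKB - \Pi_{\tau_0}\| \leq C/\mu$ and $\|\Pi - \Pi_\WKB\| \leq C\, \Ec$.
\end{Lemma}
\begin{proof}
A trace-free Hermitian $2 \times 2$-matrix $A \neq 0$ satisfies $\sgn A = A/\|A\|$. Hence, for any other trace-free Hermitian matrix~$\tilde A$,
\beq \label{twobytwo}
\big\| \chi_{(-\infty,0)}(\tilde A) - \chi_{(-\infty,0)}(A) \big\| \leq \|\tilde A - A\| \,/\, \|A\|\:.
\eeq
Let $(a,z)$ and $(\tilde a, \tilde z)$ be the first rows of the matrices $\Sig_\WKB$ and $\Sig$ in~\eqref{SB}. Then
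\[ a = \int_0^\pi \frac{\mu g^2}{f} \geq c \min \Big( 1, \frac\mu\lambda \Big)\:. \]
As $g$ vanishes at the end points, an integration by parts gives
\[ z = \int_0^\pi \frac{\lambda g}{f}\, e^{i\varphi} = \frac i2 \int_0^\pi \dot\rho\, e^{i\varphi} \qquad \text{with} \qquad \rho = \frac{\lambda g}{f^2} = \frac{\sin 2\theta}{2\mu}\:. \]
By piecewise monotonicity $\int |\dot\theta| \leq C$, and therefore $|z| \leq C/\mu$. If $\lambda \geq \mu$, then the functions $\lambda\rho$ and $f/\lambda \geq 1$ are uniformly bounded in~$C^2$, and a second integration by parts gives $|z| \leq C/\lambda^2$. Consequently
\beq \label{za}
\frac{|z|}{a} \leq \frac C\mu \quad \text{for all } \lambda\:, \qquad \frac{|z|}{a} \leq \frac{C}{\lambda\mu} \quad \text{for } \lambda \geq \mu\:.
\eeq
The first claim follows from~\eqref{twobytwo} with $A = a\sigma_3$.

By Lemma~\ref{lemmaW}, $\|\Sig - \Sig_\WKB\| \leq 2\int g\, \|W-1\| \leq C\Ec$. If $\lambda \leq \mu$, then $a \geq c$, and~\eqref{twobytwo} gives the second claim.

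Let now $\lambda \geq \mu$, so that $\Ec = \mu/\lambda^2$ and $|\tilde a - a| \leq Ca/\lambda$. For bounded $\lambda$ there is nothing to prove, so we may assume that $\tilde a \geq a/2$. Let $(w_1,w_2)$ be the first column of~$W$. Then $|w_2| \leq C\mu/\lambda^2$ by Lemma~\ref{lemmaW}. Moreover, $|\dot w_1| = \frac12 |\dot\theta\, w_2|$ and $|\dot\theta| \leq C\mu/\lambda$, so that $|w_1 - 1| \leq C\mu^2/\lambda^3$. From
\[ (W^*BW)_{12} = B_{12}\, \overline{w}_1^{\,2} - 2B_{11}\, \overline{w}_1 \overline{w}_2 - B_{21}\, \overline{w}_2^{\,2} \qquad \text{and} \qquad |B_{11}| \leq \frac\mu\lambda \]
we get $|\tilde z - z| \leq C\mu^2/\lambda^3$. We apply~\eqref{twobytwo} to $\Sig_\WKB/a$ and $\Sig/\tilde a$ and use~\eqref{za}:
\[ \|\Pi - \Pi_\WKB\| \leq \Big| \frac{\tilde z}{\tilde a} - \frac za \Big| \leq \frac{|\tilde z - z|}{\tilde a} + \frac{|z|}{a}\, \frac{|\tilde a - a|}{\tilde a} \leq \frac{C\mu}{\lambda^2} + \frac{C}{\lambda^2\mu} \leq C\, \Ec\:. \qedhere \]
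\end{proof}

\begin{proof}[Proof of Theorem~\ref{thminterior}]
The first statement is contained in Lemma~\ref{lemmaproj}. For the second, we rescale to $R_{\max}=1$ and $m=\mu$, and pass to the proper time $t = \int_0^\tau g$. The metric takes the form~\eqref{metric} with $\beta=1$ and $h_t = g^2 d\Omega_{S^3}^2$. If $g$ vanishes to the order $n$ at zero, then near zero $t \asymp \tau^{n+1}$, and $\partial_t = g^{-1}\partial_\tau$ gives
\[ |\partial_t^j g| \leq C g\, t^{-j}\:, \qquad |\Ric| \leq Cg^{-2} \leq Ct^{-2}\:, \qquad \lim_{t \to 0} \frac{t\, \partial_t g}{g} = \frac{n}{n+1}\:. \]
The other end is analogous. Thus Theorem~\ref{thmgen} applies, and together with the first statement it gives $\|\Pi - \Pi_\WKB\| \leq C/\mu$. By Lemma~\ref{lemmaW}, $\|W-1\| \leq C/(\mu g^2) \leq C_I/\mu$ on~$I$. The claim follows by restricting the supremum in~\eqref{errformula} to~$I$.
\end{proof}

\subsection{Optimality of the Estimates}
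\begin{Lemma} \label{lemmalower}
Suppose that $\dot g(0) \neq 0$. For all $\mu \geq 1$ and $\lambda \geq \frac32$ there are times $\tau_1, \tau_2 \in (0,\frac\pi2)$ with $\tau_j \asymp g(\tau_j) \asymp \min(1,\lambda/\mu)$ such that the off-diagonal entries of $W(\tau_2) W(\tau_1)^{-1}$ have modulus at least $c \min(1, \mu/\lambda^2)$.
\end{Lemma}
\begin{proof}
Choose $\varepsilon \in (0,\frac\pi4)$ with $\dot g \asymp 1$ on $[0,2\varepsilon]$. For $0<\eta \leq 1$ set
\[ \tau_1 = \varepsilon \min(1,\lambda/\mu)\:, \qquad \tau_2 = \tau_1 + \eta \min(\tau_1, 1/\lambda)\:. \]
On $[\tau_1,\tau_2]$ we have $f \asymp \lambda$ and $\dot\theta \asymp \mu/\lambda$, with constants independent of~$\eta$. Hence $\varphi$ varies by at most~$C\eta$, and
\[ \Delta := \theta(\tau_2) - \theta(\tau_1) \asymp \eta \min(1,\mu/\lambda^2)\:. \]
For small $\eta$ it follows that $|\int_{\tau_1}^{\tau_2} \dot\theta\, e^{i\varphi}| \geq \Delta/2$. Iterating~\eqref{Weq} once gives
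\[ \Big\| W(\tau_2) W(\tau_1)^{-1} - 1 - \int_{\tau_1}^{\tau_2} X \Big\| \leq \Delta^2\:. \]
The off-diagonal entries thus have modulus at least $\Delta/4 - \Delta^2$. It remains to fix $\eta$ small enough, independently of $\mu$ and~$\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmFRW}]
The upper bound follows from~\eqref{errformula} and Lemmas~\ref{lemmaW} and~\ref{lemmaproj}, because
\[ g\, \|W\Pi - \Pi_\WKB\| \leq g\, \|W-1\| + \|\Pi - \Pi_\WKB\|\:. \]
For the lower bound, note that $\Pi_\WKB \neq 0$, since $\Sig_\WKB$ is trace-free and non-zero. If $\Pi=0$, then $\Err = 1/2\pi$ and we are done. Otherwise we use that the difference of two matrices in $\mathrm{SU}(2)$ is a multiple of a unitary matrix. With the times of Lemma~\ref{lemmalower},
\[ \sum_{j=1,2} \|W(\tau_j)\Pi - \Pi_\WKB\| \geq \big\| \big( W(\tau_2) - W(\tau_1) \big) \Pi \big\| = \|W(\tau_2) - W(\tau_1)\| \geq c \min \Big( 1, \frac{\mu}{\lambda^2} \Big)\:. \]
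Hence~\eqref{errformula} gives $\Err \geq c \min(1,\lambda/\mu) \min(1,\mu/\lambda^2) = c\, \Ec$.
\end{proof}

\begin{Corollary} \label{coropt}
In the radiation universe $g=\sin\tau$ with $R_{\max}=1$, the bound~\eqref{genest} is attained up to a constant on every time scale: for all $m \geq 1$ and $d_0 \in [1/m,1]$ there is a time $t$ with $d(t) \asymp d_0$ and $\|\Pi - \Pi_t\| \geq c/(m d_0)$.
\end{Corollary}
\begin{proof}
Choose an eigenvalue $\lambda \asymp m\sqrt{d_0}$. The times $\tau_j$ of Lemma~\ref{lemmalower} correspond to proper times $t \asymp \tau_j^2 \asymp d_0$. On this mode $\Pi_\tau = W(\tau)^*\, \Pi_{\tau_0} W(\tau)$. Therefore
\[ \|\Pi_{\tau_2} - \Pi_{\tau_1}\| \geq \big\| [\Pi_{\tau_0}, W(\tau_2) W(\tau_1)^{-1}] \big\| \geq c \min \Big( 1, \frac{m}{\lambda^2} \Big) \geq \frac{c}{md_0}\:. \]
One of the two projections is at least half this distance away from~$\Pi$.
\end{proof}

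The proof uses no property of~$\Pi$. In this example, no splitting of the solution space can match all the instantaneous splittings to a better order than the fermionic projector does.

\section{Discussion of Examples with a Kasner Singularity} \label{seckasner}
In view of Theorems~\ref{thmgen} and~\ref{thmall}, one might expect that $\|\Pi - \Pi_t\| \to 0$ as $m \to \infty$ in every space-time of finite lifetime. We now show that this is false. Consider
\beq \label{kasner}
ds^2 = dt^2 - \sum_{j=1}^3 t^{2p_j}\, dx_j^2 \qquad \text{on } (0,1) \times (\R/2\pi\mathbb{Z})^3\:,
\eeq
with the periodic spin structure. With $T=2$, conditions (i) and (ii) of Definition~\ref{defpoint} hold for all exponents. Condition~(iii) holds precisely if all $p_j$ are positive, in which case $\|\Pi - \Pi_t\| \leq C/(mt)$.

\begin{Thm} \label{thmkasner}
If one of the exponents in~\eqref{kasner} lies in $(-1,0)$, then
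\[ \|\Pi - \Pi_t\| \geq \frac{1}{\sqrt2} \qquad \text{for all } m>0 \text{ and } t \in (0,1)\:. \]
This applies to every non-flat vacuum Kasner metric, whose smallest exponent lies in $[-\frac13,0)$.
\end{Thm}
\begin{proof}
Let $p_1 = -q$ with $0<q<1$. On spinors with spatial dependence $e^{i\lambda x_1}$, $\lambda \in \mathbb{N}$, the Hamiltonian consists of two copies of $m\sigma_3 - \lambda t^q \sigma_1$. We set
\[ \tau = \frac{t^{1+q}}{1+q} \in (0,L)\:, \qquad R(\tau) = t^{-q} = \big( (1+q)\tau \big)^{-\nu}\:, \qquad L = \frac{1}{1+q}\:, \quad \nu = \frac{q}{1+q} < \frac12\:. \]
Then $dt = R\, d\tau$, and the generator of the $\tau$-evolution is $mR\sigma_3 - \lambda\sigma_1$. The function $R$ is square integrable. In particular, the evolution extends to $\tau=0$, and we may identify solutions with their values there. For $\hat\sigma_j(\tau) = U^{0,\tau} \sigma_j U^{\tau,0}$ and $\zeta = \hat\sigma_3 + i\hat\sigma_2$ we have
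\[ 2\pi\Sig = \int_0^L R\, \hat\sigma_3\, d\tau\:, \qquad \partial_\tau \zeta = 2i\lambda\, \zeta + 2imR\, \hat\sigma_1\:, \qquad \partial_\tau \hat\sigma_1 = -2mR\, \hat\sigma_2\:. \]
Variation of constants and Fubini's theorem give
\[ \int_0^\tau R\, \zeta = w(\tau)\, (\sigma_3 + i\sigma_2) + 2im \int_0^\tau R(s)\, \hat\sigma_1(s) \int_s^\tau R(s')\, e^{2i\lambda(s'-s)}\, ds'\, ds\:, \]
where $w(\tau) = \int_0^\tau R(s)\, e^{2i\lambda s}\, ds$. As $R$ is decreasing, an integration by parts bounds the inner integral by $R(s)/\lambda$. Thus, for fixed $m$ and $\lambda \to \infty$,
\beq \label{zeta}
\int_0^\tau R\, \zeta = w(\tau)\, (\sigma_3 + i\sigma_2) + O(\lambda^{-1})\:.
\eeq
For every $\tau>0$, the product $\lambda^{1-\nu} w(\tau)$ converges to $(1+q)^{-\nu} \int_0^\infty s^{-\nu} e^{2is}\, ds$. This is a positive multiple of $e^{i\vartheta}$ with $\vartheta = \pi(1-\nu)/2$.

The Hermitian part of~\eqref{zeta} at $\tau=L$ reads
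\[ 2\pi\Sig = \re w(L)\, \sigma_3 - \im w(L)\, \sigma_2 + O(\lambda^{-1})\:. \]
Since $\nu>0$, we conclude that $\Sig$ is invertible on these modes for large~$\lambda$, and that $\sgn\Sig \to \cos\vartheta\, \sigma_3 - \sin\vartheta\, \sigma_2$. The anti-Hermitian part of~\eqref{zeta} shows that $\int_0^\tau R\, \hat\sigma_2 \to 0$, and hence $\hat\sigma_1(\tau) \to \sigma_1$. As $\sgn H_t \to -\sigma_1$, it follows that $\Pi_t \to \frac12(1+\sigma_1)$. Therefore
\[ \Pi_t - \Pi \;\longrightarrow\; \tfrac12 \big( \sigma_1 + \cos\vartheta\, \sigma_3 - \sin\vartheta\, \sigma_2 \big)\:, \]
and this matrix has norm $1/\sqrt2$.
\end{proof}

The proof shows what goes wrong. Along a direction which expands towards the singularity, a mode of momentum $\lambda$ stops oscillating during a proper time of order $\lambda^{-1/(1+q)}$. For large $\lambda$ this contribution to $\Sig$ exceeds the proper time $m/\lambda$ of the corresponding classical particle, and so it determines the sign of~$\Sig$. Thus condition~(iii) cannot be dropped from Theorem~\ref{thmgen}, and the energy cutoff cannot be dropped from Theorem~\ref{thmall}.

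Our results do not decide the borderline case in which the smallest Kasner exponent is zero. They also make no statement on the Hadamard property, which can fail~\cite{FL} on ultrastatic slabs covered by Theorem~\ref{thmgen}.

\begin{thebibliography}{99}

\bibitem{ASY} J.E. Avron, R. Seiler and L.G. Yaffe, \emph{Adiabatic theorems and applications to the quantum Hall effect}, Commun. Math. Phys. \textbf{110} (1987), 33--49.

\bibitem{BGM} C. B\"ar, P. Gauduchon and A. Moroianu, \emph{Generalized cylinders in semi-Riemannian and spin geometry}, arXiv:math/0303095, Math. Z. \textbf{249} (2005), 545--580.

\bibitem{DFMR} C. Dappiaggi, F. Finster, S. Murro and E. Radici, \emph{The fermionic signature operator in de Sitter spacetime}, arXiv:1902.09144.

\bibitem{DK} C. Davis and W.M. Kahan, \emph{The rotation of eigenvectors by a perturbation. III}, SIAM J. Numer. Anal. \textbf{7} (1970), 1--46.

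\bibitem{FL} C.J. Fewster and B. Lang, \emph{Pure quasifree states of the Dirac field from the fermionic projector}, arXiv:1408.1645, Class. Quantum Grav. \textbf{32} (2015), 095001.

\bibitem{FK} F. Finster and C. Krpoun, \emph{The fermionic signature operator in the Reissner-Nordstr\"om geometry in horizon-penetrating coordinates}, arXiv:2605.30176.

\bibitem{FM} F. Finster and O. M\"uller, \emph{Lorentzian spectral geometry for globally hyperbolic surfaces}, arXiv:1411.3578.

\bibitem{FMR} F. Finster, S. Murro and C. R\"oken, \emph{The fermionic projector in a time-dependent external potential: mass oscillation property and Hadamard states}, arXiv:1501.05522, J. Math. Phys. \textbf{57} (2016), 072303.

\bibitem{FR0} F. Finster and M. Reintjes, \emph{The Dirac equation and the normalization of its solutions in a closed Friedmann-Robertson-Walker universe}, arXiv:0901.0602, Class. Quantum Grav. \textbf{26} (2009), 105021.

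\bibitem{FR1} F. Finster and M. Reintjes, \emph{A non-perturbative construction of the fermionic projector on globally hyperbolic manifolds I -- Space-times of finite lifetime}, arXiv:1301.5420, Adv. Theor. Math. Phys. \textbf{19} (2015), 761--803.

\bibitem{FR2} F. Finster and M. Reintjes, \emph{A non-perturbative construction of the fermionic projector on globally hyperbolic manifolds II -- Space-times of infinite lifetime}, arXiv:1312.7209.

\bibitem{GS} C. G\'erard and T. Stoskopf, \emph{Hadamard states for quantized Dirac fields on Lorentzian manifolds of bounded geometry}, arXiv:2108.11630.

\bibitem{GKMV} L. Grubi\v{s}i\'c, V. Kostrykin, K.A. Makarov and K. Veseli\'c, \emph{The $\tan 2\Theta$ theorem for indefinite quadratic forms}, arXiv:1006.3190.

\bibitem{Ho} S. Hollands, \emph{The Hadamard condition for Dirac fields and adiabatic states on Robertson-Walker spacetimes}, arXiv:gr-qc/9906076.

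\bibitem{LM} H.B. Lawson and M.-L. Michelsohn, \emph{Spin Geometry}, Princeton University Press, 1989.

\bibitem{N} G. Nenciu, \emph{Linear adiabatic theory. Exponential estimates}, Commun. Math. Phys. \textbf{152} (1993), 479--496.

\end{thebibliography}

\end{document}
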